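\documentclass[11pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\LZ}{\mathcal{Z}}
\newcommand{\LB}{\mathcal{B}}
\newcommand{\LE}{\mathcal{E}}
\newcommand{\LF}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\LS}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\eps}{\epsilon}
\newcommand{\SLE}{\mathrm{SLE}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}

\title{Branch points in multiple SLE and the two-dimensional Coulomb gas}
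\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fix $\kappa\in(4,8)$ and consider multiple $\SLE_\kappa$ with any number of curves. Exploring the curves in turn produces a forest of hull boundaries. For critical percolation, these are successive lowest crossings. We study the points where two subtrees, each with an odd number of sources, merge. On the event that every tree has an even number of sources, these points form exactly a two-dimensional Coulomb gas at inverse temperature $\beta=16/\kappa\in(2,4)$, with explicit normalization. More generally, together with the real endpoints of the forest, they have the Dotsenko--Fateev integrand as their density. This identifies non-real screening variables, which are bulk fields of weights $(1,1)$, with points on the curves. For percolation we obtain the gas at $\beta=8/3$ as a scaling limit. The case of one point gives the law of the five-arm point in a pentagon, whose density is the partition function of five-sided radial $\SLE_6$. The proof uses no determinants. It rests on a reverse Loewner flow of real polynomials, in which single real roots reflect at the tip and pairs of real roots leave the axis.
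\end{abstract}

\section{Introduction}
Schramm--Loewner evolution (SLE)~\cite{Sch00} describes the scaling limits of interfaces in critical planar models, among them percolation~\cite{Smi01,CN07}. Several interfaces in a polygon are described by multiple SLE~\cite{BBK05,PW19,Wu20}. Its partition functions are given by Coulomb gas integrals of Dotsenko--Fateev type~\cite{DF84,Dub06,FLPW24}. The integration variables, called screening variables, enter as a device for solving differential equations. When they run over boundary arcs, they can sometimes be read as points where the curves hit the boundary~\cite{Dub06,FLPW24,Liu25}.

Exact laws for distinguished \emph{interior} points are much rarer. Kenyon~\cite{Ken00} found the law of the trifurcation of a tripod in the free uniform spanning tree (UST). Ding, Liu and Wu~\cite{DLW25} treated the wired UST. They discovered that the density is the partition function of three-sided radial $\SLE_2$, a correlation function with one bulk field of weights $(1,1)$. Both computations are determinantal and concern a single point. Our starting observation is that both densities are Dotsenko--Fateev integrands with two screening variables, placed at $z$ and $\bar z$. In this article, we show that screening variables are branch points for every $\kappa\in(4,8)$ and for any number of points.

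Throughout, we fix $\kappa\in(4,8)$ and write
\[
a=\frac4\kappa\in\Big(\frac12,1\Big),\qquad h=\frac{6-\kappa}{2\kappa},\qquad n=\lfloor N/2\rfloor,
\]
where $N$ is the number of marked boundary points.

\subsection{Hull forest and branch points in multiple SLE}
\label{subsec:setup}
\paragraph*{Multiple SLE.}
Fix $x=(x_1<\dots<x_N)$ on the boundary of the upper half-plane $\HH$, and call $\infty$ the \emph{root}. The endpoints of the curves are the marked points, together with the root when $N$ is odd. For a link pattern $\alpha$ of the endpoints, let $\PP_\alpha$ be global multiple $\SLE_\kappa$ and let $\LZ_\alpha(x)$ be its pure partition function (see Section~\ref{subsec:mSLE}). Set
\[
\LZ_N=\sum_\alpha\LZ_\alpha,\qquad \PP=\frac1{\LZ_N}\sum_\alpha\LZ_\alpha\PP_\alpha,\qquad \LZ_0=\LZ_1=1.
\]
For $\kappa=6$, we have $\LZ_N\equiv1$ and $\PP$ is the limiting law of percolation interfaces with alternating boundary colours (see~\cite[Section~1]{FLPW24}).

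\paragraph*{Hull forest.}
Let $N\ge2$. Follow the curve $\eta$ from $x_1$ up to the first time $\tau$ at which it hits $[x_2,\infty)$. Then $\eta(\tau)\in(x_{k+1},x_{k+2})$ for some $k\ge1$, where $x_{N+1}=\infty$. The curve cuts off a \emph{pocket} $U$ with $x_2,\dots,x_{k+1}$ on its boundary. Let $D$ be the unbounded component of $\HH\setminus\eta[0,\tau]$.

The \emph{arc} of this step is the part of $\partial D$ running from $\eta(\tau)$ to the leftmost real point of $\eta[0,\tau]$. If $k$ is odd, so that $\eta$ will end in the pocket, we call $\eta(\tau)$ a \emph{source}. We now repeat the step in two domains:
\begin{itemize}
\item in $U$, with root $\eta(\tau)$ and marked points $x_2,\dots,x_{k+1}$;
\item in $D$, with root $\infty$ and marked points $x_{k+2},\dots,x_N$, preceded by $\eta(\tau)$ if $k$ is even.
\end{itemize}
Domains with at most one marked point are left alone. The procedure creates $n$ sources in total.

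Each arc ends on the boundary of the domain in which it was drawn. If it ends on an earlier arc, the two merge. If it ends on $(-\infty,x_1)$, we call its endpoint an \emph{exit}. Any other endpoint, and in particular any endpoint on the boundary of the enclosing pocket, is a \emph{dead end}. The arcs thus form a forest.

\paragraph*{Odd branch points.}
A merging point is an \emph{odd branch point} if each of the two incoming subtrees contains an odd number of sources. Equivalently, send a particle from each source along the forest and let particles annihilate in pairs, as in~\cite{Arr81}. The odd branch points are the places of annihilation.

Let $\LE$ be the event that no particle reaches a dead end. On $\LE$, there are $m$ odd branch points $z_1,\dots,z_m\in\HH$, and the surviving particles reach $p=n-2m$ exits $u_1<\dots<u_p$. Set
\[
\mathbf w=\{u_1,\dots,u_p,z_1,\bar z_1,\dots,z_m,\bar z_m\}.
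\]
Let $\LE_0\subset\LE$ be the event that all particles annihilate, that is, that every tree has an even number of sources.

For $N=4$, the event $\LE_0$ says that the first arc starts on $(x_2,x_3)$ and that the second arc ends on the first. The forest is then a tripod joining $(-\infty,x_1)$, $(x_2,x_3)$ and $(x_4,\infty)$, and $z_1$ is its trifurcation.

\subsection{Distribution of the branch points}
\paragraph*{Dotsenko--Fateev integrand.}
For a multiset $w=\{w_1,\dots,w_n\}\subset\C$, define
\[
\Phi(x;w)=\prod_{i<j}(x_j-x_i)^{2/\kappa}\prod_{r<r'}|w_r-w_{r'}|^{8/\kappa}\prod_{r,j}|w_r-x_j|^{-4/\kappa}.
\]
Let $\LS(y)$ be the set of conjugation-invariant multisets of $n$ points whose real points are at most $y$. On the stratum with real points $u_1<\dots<u_p$ and non-real points $z_r,\bar z_r$, where $(z_1,\dots,z_m)\in\HH^m$, put
\begin{equation}\label{eq:lambda}
\lambda(\ud w)=\frac{c_1^pc_2^m}{m!}\prod_{r=1}^p\ud u_r\prod_{r=1}^m|\ud z_r|^2,\qquad c_1=\frac{\Gamma(a)}{\Gamma(1-a)\Gamma(2a-1)},\qquad c_2=\frac{c_1^2}{\sin(\pi a)}.
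\end{equation}

\begin{theorem}\label{thm:main}
For every $\kappa\in(4,8)$, every $N$ and every $x_1<\dots<x_N$,
\[
\PP[\LE,\ \mathbf w\in\ud w]=\frac{\Phi(x;w)}{\LZ_N(x)}\,\lambda(\ud w)\qquad\text{on }\LS(x_1).
\]
\end{theorem}

Restricting to the stratum without real points gives the following statement.

\begin{corollary}\label{cor:gas}
Let $N\in\{4m,4m+1\}$ and $\beta=16/\kappa$. On $\LE_0$, the odd branch points, listed in uniformly random order, have the sub-probability density
\[
\frac{c_2^m\prod_{i<j}(x_j-x_i)^{2/\kappa}}{m!\,\LZ_N(x)}\ \prod_{r<r'}|z_r-z_{r'}|^{\beta}\,|z_r-\bar z_{r'}|^{\beta}\ \prod_{r=1}^m\Big(\frac{|z_r-\bar z_r|}{\prod_j|z_r-x_j|}\Big)^{\beta/2}.
\]
Thus, given $\LE_0$, they form a two-dimensional Coulomb gas at inverse temperature $\beta$, with Neumann boundary condition and attracting charges at the points $x_j$. The partition function of the gas is an explicit multiple of $\LZ_N(x)\PP[\LE_0]$.
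\end{corollary}

Every $\beta\in(2,4)$ occurs. We know of no earlier exact appearance of a planar Coulomb gas at these temperatures in SLE or in a lattice model.

Take $N=4$ and $m=1$. Formally, setting $\kappa=2$ and sending $x_4\to\infty$ turns $\Phi$ into the tripod partition function of~\cite{DLW25}. Setting $\kappa=8$ and fusing $x_1$ with $x_2$ and $x_3$ with $x_4$ gives the density in~\cite{Ken00}. These two values of $\kappa$ lie outside our range, and we do not reprove those results.

Densities of pinch points and pivotal points were studied in~\cite{FKZ12,CF24}. They are intensities of fractal sets, rather than joint laws of finitely many points. The mixture of real points and conjugate pairs in~\eqref{eq:lambda} is familiar from the real Ginibre ensemble~\cite{Ede97}. For a single non-real point, the reverse Loewner flow and the weight $(\sin\arg z)^{8/\kappa}$ appear in work on the tip of SLE~\cite{LMN19,BMY21}.

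The proof of Theorem~\ref{thm:main} has three steps.
\begin{itemize}
\item First, we view $w$ as the set of roots of a real polynomial moved by the reverse Loewner flow. Lemma~\ref{lem:key} shows that $\Phi\lambda$ solves the stationary Fokker--Planck equation across the singularity at the tip. The flux of real pairs into the tip must equal the flux of conjugate pairs out of it, and this fixes $c_2/c_1^2$.
\item Second, we show that the only motion compatible with this equation is the time-reversed description of the annihilating particles (Lemma~\ref{lem:identify}). This yields a family of supermartingales.
\item Third, we compute their limits at time $\tau$ by power counting, which fixes $c_1$, and we conclude by induction on $N$.
\end{itemize}

\subsection{Distribution of the curve given the branch points}
We use the convention of~\cite{SW05} for interior force points.

\begin{theorem}\label{thm:conditional}
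Let $N\in\{4m,4m+1\}$. Let $V$ be a bounded Jordan neighbourhood of $x_1$ in $\overline\HH$ whose closure avoids $[x_2,\infty)$, and let $\sigma$ be the exit time of $\eta$ from $V$. For almost every $(z_1,\dots,z_m)\in(\HH\setminus\overline V)^m$, the law of $\eta[0,\sigma]$ given $\LE_0$ and the odd branch points $z_1,\dots,z_m$ is that of $\SLE_\kappa(\underline\rho)$ stopped at $\sigma$. The weights are $2$ at each of $x_2,\dots,x_N$ and $-8$ at each $z_r$.
\end{theorem}

For $\kappa=6$ and $N=4$, this process is radial $\SLE_6(2,2,2,2)$ aimed at $z_1$, with force points $x_2,x_3,x_4,\infty$. It is the one-curve marginal of five-sided radial $\SLE_6$~\cite{HL21,HPW25}, and $\Phi$ is the corresponding partition function. So the coincidence found in~\cite{DLW25} has an analogue in percolation.

\subsection{A consequence for critical percolation}
Let $\Omega$ be a Jordan domain with distinct boundary points $x_0,\dots,x_N$ in counterclockwise order. Let $\Omega^\delta$ be Jordan domains made of hexagons of mesh $\delta$. We assume that their boundaries converge to $\partial\Omega$ uniformly as curves, and that their marked points converge. Colour the hexagons black or white independently with probability $1/2$, and let the boundary colour change at $x_1^\delta,\dots,x_N^\delta$.

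Taking $x_0^\delta$ as the root, we define the forest by the recipe of Section~\ref{subsec:setup}. We follow the interface from $x_1^\delta$ until it touches $(x_2^\delta x_0^\delta)$, remove the explored hexagons, and continue in the two components carrying the marked points. Each arc runs along a lowest monochromatic crossing of the current domain. Let $\LE_0^\delta$ be the event that every tree has an even number of sources.

\begin{theorem}\label{thm:perco}
Let $N=4m$. The sub-probability law of the odd branch points on $\LE_0^\delta$, listed in uniformly random order, converges weakly to a conformally invariant limit. When $\Omega$ is the unit disc, the limit has density
\[
\frac1{m!}\Big(\frac{2\,\Gamma(2/3)^2}{\sqrt3\,\Gamma(1/3)^4}\Big)^m\prod_{0\le i<j\le4m}|x_i-x_j|^{1/3}\prod_{r<r'}\big|(z_r-z_{r'})(1-z_r\bar z_{r'})\big|^{8/3}\prod_{r=1}^m\Big(\frac{1-|z_r|^2}{\prod_{j=0}^{4m}|z_r-x_j|}\Big)^{4/3}.
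\]
\end{theorem}

For $m=1$, the trifurcation is a five-arm point of the kind constructed in~\cite{KSZ98}. In the regular pentagon, the formula gives $\lim_{\delta\to0}\PP[\LE_0^\delta]\approx0.216$.

\section{Preliminaries}
\subsection{Loewner chains and the sliding map}
Let $g_t$ solve $\partial_tg_t=2/(g_t-W_t)$ for a curve $\eta$ started at $W_0=x_1$. Extend $f_t=g_t^{-1}$ continuously to $\R$, and by reflection to the lower half-plane. Let $\ell_t$ be the leftmost real point of the hull, and set $O_t=\lim_{y\uparrow\ell_t}g_t(y)$. For $t<\tau$, write
\[
X_t=(W_t,g_t(x_2),\dots,g_t(x_N)),\qquad G_t=\prod_{j\ge2}g_t'(x_j)^h.
\]
We denote by $\PP_0$ the law of chordal $\SLE_\kappa$ from $x_1$ to $\infty$, and by $\LF_t$ the filtration of $\eta$. The curve is continuous, and almost surely misses any given boundary point other than its endpoints~\cite{RS05}.

\paragraph*{Sliding map.}
For $w\in\LS(W_t)$, define $R_t(w)$ as follows. The non-real points, and the real points below $O_t$, are mapped by $f_t$. The real points $v_1\ge\dots\ge v_j$ in $[O_t,W_t]$ are replaced by the pairs
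\[
f_t(v_{2i}),\ \overline{f_t(v_{2i})}\qquad(1\le i\le j/2),
\]
together with $\ell_t$ if $j$ is odd. In words, particles slide along the left boundary of the hull towards $\ell_t$ and annihilate in pairs.

Let $R_{s,t}$ be the sliding map of the chain restarted at time $s$. The left boundary at time $t$ consists of a new piece followed by what remains of the old boundary. Hence
\begin{equation}\label{eq:cocycle}
R_t=R_s\circ R_{s,t}.
\end{equation}
Moreover, $(t,w)\mapsto R_t(w)$ is continuous wherever the real points of $w$ are distinct and smaller than $W_t$. Indeed, for fixed $s$ the two prescriptions for $R_s$ agree when a real point crosses $O_s$. For $s$ close to $t$, the map $R_{s,t}$ acts near $w$ by the Loewner flow.

\paragraph*{Closing the pocket.}
For $t<\tau$, set
\[
\eps_t=g_t'(x_2),\qquad d_t=g_t(x_2)-W_t,\qquad \psi_t=(g_t-g_t(x_2))/\eps_t.
\]
Let $\psi:U\to\HH$ be conformal with $\psi(x_2)=0$, $\psi'(x_2)=1$ and $\psi(\eta(\tau))=\infty$. As $t\uparrow\tau$,
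\begin{equation}\label{eq:pocket}
d_t\to0,\qquad d_t/\eps_t\to\infty,\qquad\psi_t\to\psi,\qquad\psi_t^{-1}\to\psi^{-1}.
\end{equation}
The maps converge locally uniformly, and $\psi_t\to\psi$ also near $x_2,\dots,x_{k+1}$. This follows from Carath\'eodory's kernel theorem: for $t$ near $\tau$, a short crosscut around $\eta(\tau)$ separates any given compact part of $U$ from both the tip and $\infty$.

Write $x^\inn=(x_2,\dots,x_{k+1})$ and $X_t^\inn=g_t(x^\inn)$. Let $X_t^\out$ be $(g_t(x_{k+2}),\dots,g_t(x_N))$, preceded by $W_t$ if $k$ is even. We denote its length by $N'$.

Let $\mathbf w^\inn$ and $\mathbf w^\out$ be the configurations produced by the curves in $U$ and $D$, after applying $\psi$ and $g_\tau$ respectively. By the definition of the forest, $\LE$ occurs exactly when both are defined, $\mathbf w^\inn$ has no real point, and the real points of $\mathbf w^\out$ are smaller than $W_\tau$. In that case,
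\begin{equation}\label{eq:recursion}
\mathbf w=\Theta(\mathbf w^\inn,\mathbf w^\out),\qquad
\Theta(w',w''):=\psi^{-1}(w')\cup
\begin{cases}
R_\tau(w''),&k\text{ even},\\
R_\tau(w''\cup\{W_\tau\}),&k\text{ odd}.
\end{cases}
\end{equation}

\subsection{Multiple SLE}\label{subsec:mSLE}
We use the following facts from~\cite{Wu20,Zha24,AHSY23,FLPW24}. For an even number of endpoints, $\LZ_\alpha$ is positive, smooth and M\"obius covariant with weight $h$ at each point. The measure $\PP_\alpha$ is a conformally invariant law on unoriented curves.

They satisfy the \emph{cascade relation}. Let $\{i,j\}\in\alpha$. Under $\LZ_\alpha\PP_\alpha$, the curve $\eta$ of this link has the law of chordal $\SLE_\kappa$ weighted by $|x_j-x_i|^{-2h}\hat\LZ(\eta)$. Here $\hat\LZ(\eta)$ is the product of the partition functions of the remaining links in the components of $\HH\setminus\eta$, and it is zero if $\eta$ separates two linked points. Given $\eta$, the other curves are independent multiple SLEs in these components.

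For odd $N$, we set $\LZ_\alpha(x)=\lim_{y\to\infty}y^{2h}\LZ_\alpha(x,y)$. In all cases, $\LZ_\alpha$ is translation invariant and homogeneous of degree $-2nh$.

\begin{lemma}\label{lem:split}
The following hold.
\begin{enumerate}
\item[(a)] Let $\sigma<\tau$ be a bounded stopping time before which $X$ stays in a compact set of ordered tuples. On $\LF_\sigma$, we have $\ud\PP/\ud\PP_0=G_\sigma\LZ_N(X_\sigma)/\LZ_N(x)$. Given $\LF_\sigma$, the image of the remaining curves under $g_\sigma$ has law $\PP$ with marked points $X_\sigma$.
\item[(b)] Given $\LF_\tau$, the images of the curves in $U$ and $D$ are independent. They have laws $\PP$ with marked points $\psi(x^\inn)$ and $X_\tau^\out$ respectively.
\item[(c)] Almost surely under $\PP$, as $t\uparrow\tau$,
\[
\LZ_N(X_t)\sim d_t^{-2h\one\{k\text{ odd}\}}\,\LZ_k(X_t^\inn)\,\LZ_{N'}(X_t^\out).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
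Let $b$ be the partner of $1$ in $\alpha$, and let $\QQ_b$ be chordal $\SLE_\kappa$ from $x_1$ to $x_b$. Factors involving $x_b$ are omitted below if $x_b=\infty$. The Markov property of $\QQ_b$ and the cascade relation give, for $t<\tau$,
\[
m_t:=\QQ_b[\hat\LZ(\eta)\mid\LF_t]=(g_t(x_b)-W_t)^{2h}\,\LZ_\alpha(X_t)\prod_{j\ne1,b}g_t'(x_j)^h.
\]
By~\cite{SW05}, the local density of $\QQ_b$ with respect to $\PP_0$ is proportional to $g_t'(x_b)^h(g_t(x_b)-W_t)^{-2h}$. Summing over $\alpha$ proves (a), and also shows that $\PP[\alpha\mid\LF_t]=\LZ_\alpha(X_t)/\LZ_N(X_t)$.

The value $m_\tau$ is zero unless $\alpha$ splits into a pattern $\alpha'$ for $U$ and a pattern $\alpha''$ for $D$. Suppose that it splits, and apply the cascade relation in the component where $\eta$ continues. Given $\LF_\tau$, the curves are then independent samples of $\PP_{\alpha'}$ and $\PP_{\alpha''}$, and
\[
m_\tau=(g_\tau(x_b)-W_\tau)^{2h\one\{k\text{ even}\}}\,\LZ_{\alpha'}(\psi(x^\inn))\,\LZ_{\alpha''}(X_\tau^\out)\prod_{\substack{2\le j\le k+1\\ j\ne b}}\psi'(x_j)^h\prod_{\substack{j\ge k+2\\ j\ne b}}g_\tau'(x_j)^h.
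\]
The martingale $m_t$ is continuous, since the filtration is Brownian. Comparing the two displays, and using~\eqref{eq:pocket} and homogeneity, we get $\QQ_b$-almost surely
\begin{equation}\label{eq:alphaasy}
\LZ_\alpha(X_t)\sim d_t^{-2h\one\{k\text{ odd}\}}\,\LZ_{\alpha'}(X_t^\inn)\,\LZ_{\alpha''}(X_t^\out).
\end{equation}

Fix the value of $k$. On this event, the laws $\QQ_b$ for the admissible $b$ are equivalent on $\LF_\tau$, because their mutual densities have finite positive limits by~\eqref{eq:pocket}. So~\eqref{eq:alphaasy} holds $\PP$-almost surely for every $\alpha$ that splits. For the other patterns, $\LZ_\alpha(X_t)/\LZ_N(X_t)\to\PP[\alpha\mid\LF_\tau]=0$. This proves (c). It also shows that $\PP[\alpha\mid\LF_\tau]$ is proportional to $\LZ_{\alpha'}(\psi(x^\inn))\LZ_{\alpha''}(X_\tau^\out)$, which proves (b).
\end{proof}

\begin{lemma}\label{lem:lower}
Set $\LB_N(x)=\prod_{i<j}(x_j-x_i)^{2h(-1)^{j-i}}$. Then $\LZ_N\ge c\,\LB_N$ for some $c=c(N,\kappa)>0$.
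\end{lemma}
\begin{proof}
We use induction on even $N$. The odd case follows by sending a point to infinity.

Let $d=x_{j+1}-x_j$ be the smallest gap, and let $x'$ be $x$ with $x_j,x_{j+1}$ removed. Then $\LB_N(x)\asymp d^{-2h}\LB_{N-2}(x')$. With a fixed positive probability, chordal $\SLE_\kappa$ from $x_j$ to $x_{j+1}$ stays within distance $3d/4$ of their midpoint. On this event, the map $g$ removing its hull has derivatives and difference quotients of order one at the points of $x'$. The cascade relation for the link $\{j,j+1\}$ and the induction hypothesis give $\LZ_N(x)\ge c\,d^{-2h}\LB_{N-2}(x')$.
\end{proof}

\subsection{Power counting}
Let $N\ge2$, and suppose that the $N+n$ points of $(x,w)$ are distinct. For $i\in\mathbb Z$, the \emph{$i$-clusters} are the classes of the equivalence relation generated by $|y-y'|\le2^i$. A cluster with $j$ points of $x$ and $p$ points of $w$ is \emph{balanced} if either $j\ge1$ and $p=\lfloor j/2\rfloor$, or $(j,p)=(0,1)$.

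Let $L(x,w)$ be the number of scales $i$ at which some cluster is not balanced. Call $i$ \emph{critical} if $2^i$ is within a factor $2(N+n)$ of some distance $|x_j-x_{j'}|$. The number of critical scales is bounded in terms of $N$.

\begin{lemma}\label{lem:count}
Every scale at which two clusters merge is within $L+1$ of a critical scale. Moreover, there are $c,C>0$, depending only on $N$ and $\kappa$, such that for all $L_0\ge0$,
\[
\int\one\{L(x,w)\ge L_0\}\,\Phi(x;w)\,\lambda(\ud w)\le C\,2^{-cL_0}\LZ_N(x).
\]
\end{lemma}
\begin{proof}
On an interval of non-critical scales, the induced partition of $x$ is constant, and its blocks consist of consecutive points. If all clusters are balanced at two scales of such an interval, then no merger occurs between these scales. All clusters are balanced at very small and at very large scales. This proves the first claim. Call the sequence of labelled partitions the \emph{type} of $w$. The first claim shows that at most $C(L+1)^{N+n}$ types have a given value of $L$.

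Fix a type, and a scale $M$ at which there is a single cluster $\Pi$. For a function $F$ of clusters that vanishes on singletons, write
\[
[F]=M\,F(\Pi)-\sum_{i<M}\ \sum_{i\text{-clusters }K}F(K).
\]
The distance between two points is comparable to $2^i$, where $i$ is the first scale at which they share a cluster. Let $\Delta(Q)=Q(Q+4-\kappa)/(4\kappa)$, so that $\Delta(2)=h$ and $\Delta(-4)=1$. Summing the exponents over the pairs in each cluster gives
\[
\log_2\Phi=[\Delta(2j-4p)-jh-p]+O(1),\qquad\log_2\LB_N=[h\one\{j\text{ odd}\}-jh]+O(1).
\]

We next bound the volume of the type. Identify all points of $x$ with one vertex. Choosing one edge for each remaining merger gives a spanning tree with $n$ edges $e$, at scales $i_e$. Two labelled configurations of the type differ by an element of the convex set
\[
A=\{\delta\in\C^n:\ |\delta_y-\delta_{y'}|\le C2^{i_e}\text{ for each edge }e=yy'\},
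\]
where $\delta=0$ on $x$. This set has volume $C\prod_e4^{i_e}$. A labelled stratum lies in a real subspace $H$ with $H\oplus\mathrm iH=\C^n$ orthogonally. Since $(A\cap H)+\mathrm i(A\cap H)\subset2A$, the $\lambda$-volume of the type is at most $C\prod_e2^{i_e}$. Counting the edges inside each cluster gives $\sum_ei_e=[p-\one\{j=0\}]$.

Hence the type contributes at most $C\,\LB_N(x)\,2^{[\mathsf e]}$, where
\[
\mathsf e=\Delta(2j-4p)-h\one\{j\text{ odd}\}-\one\{j=0\}.
\]
The quadratic $\Delta$ has its minimum at $(\kappa-4)/2\in(0,2)$. Its unique minimizer on $4\mathbb Z$ is therefore $0$, and on $2+4\mathbb Z$ it is $2$. It is also decreasing on the negative axis. So $\mathsf e=0$ on balanced clusters, including $\Pi$, and $\mathsf e\ge c>0$ on all others. Thus $[\mathsf e]\le-cL$. Sum over the types and apply Lemma~\ref{lem:lower}.
\end{proof}

\section{Reverse flow of the screening variables}
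Fix $N\ge2$. For a bounded or nonnegative function $\varphi$ of multisets, put
\[
I(x;\varphi)=\int_{\LS(x_1)}\varphi(w)\,\Phi(x;w)\,\lambda(\ud w).
\]
This section is devoted to the following inequality.

\begin{proposition}\label{prop:sub}
For all $x$, all $t>0$ and all Borel $\varphi\ge0$,
\[
\E_0\big[\one\{t<\tau\}\,G_t\,I(X_t;\varphi\circ R_t)\big]\le I(x;\varphi).
\]
\end{proposition}

\subsection{Key lemma}
Let $\Xi$ be the space of tuples $(W,x_2,\dots,x_N,\zeta,w)$ with $W<x_2<\dots<x_N$, $\zeta\in\R$, and $w$ a conjugation-invariant multiset of $n$ points. We call the points of $w$ \emph{roots}, and write $\omega_r=w_r-W$. Define
\begin{align*}
\nu&=\one\{w\in\LS(W)\}\,e^{(h-1)\zeta}\,\Phi(W,x_2,\dots,x_N;w)\,\ud W\,\ud x\,\ud\zeta\,\lambda(\ud w),\\
\LL&=\frac\kappa2\partial_W^2-\sum_{y\in\{x_2,\dots,x_N\}\cup w}\frac2{y-W}\,\partial_y+\sum_{j\ge2}\frac2{(x_j-W)^2}\,\partial_\zeta.
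\end{align*}
Away from $\{W\in w\}$, the operator $\LL$ generates the reverse Loewner flow. The coordinate $\zeta$ records the derivatives at the marked points.

Consider statistics $\sum_r\vartheta(\omega_r)$, where $\vartheta$ is holomorphic near the $\omega_r$, and $\vartheta'(0)=0$ if some $\omega_r$ vanishes. A function on $\Xi$ is \emph{regular} if it is locally a smooth function of $W,x,\zeta$ and of finitely many such statistics. We have
\[
\LL\sum_r\vartheta(\omega_r)=\sum_r\Big(\frac\kappa2\vartheta''(\omega_r)-\frac{2\vartheta'(\omega_r)}{\omega_r}\Big),
\]
so $\LL f$ and $\partial_Wf$ extend continuously to $\Xi$ for regular $f$.

The basic examples are $q_i=\sum_r\omega_r^i$ with $i\ge2$. By Vandermonde, the only common zero of $q_2,\dots,q_{n+1}$ is $\omega=0$. Hence $\R[\omega_1,\dots,\omega_n]$ is a finite module over $\R[q_2,\dots,q_{n+1}]$. By Noetherianity, there is $K\ge n+1$ such that every $q_i$ is a polynomial in $q_2,\dots,q_K$.

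The $q_i$ determine the measure $\sum_r\omega_r^2\delta_{\omega_r}$, and hence $w$. So $(W,x,\zeta,q_2,\dots,q_K)$ embeds $\Xi$ as a relatively closed subset of the region $\{W<x_2<\dots<x_N\}$ of some $\R^d$. We also fix a gauge $\mathsf r$, homogeneous of degree one in $\omega$ and comparable to $\max_r|\omega_r|$, which is a smooth function of $(q_2,\dots,q_K)\neq0$.

On compact subsets of $\Xi$, we have
\begin{equation}\label{eq:small}
\nu[\text{two roots within }\eps\text{ of }W]\le C\eps^2,\qquad\nu[\text{three roots within }\eps\text{ of }W]\le C\eps^{3+3a}.
\end{equation}
Indeed, $|z-\bar z|\le2|z-y|$ for real $y$, so the factor of $\Phi$ coupling a conjugate pair to itself and to $(W,x)$ is bounded. A real root contributes the integrable factor $|\omega|^{-a}$. Each further pair of roots near $W$ contributes a factor $O(\eps^{2a})$.

\begin{lemma}\label{lem:key}
For every regular $f$ with compact support, $\int\LL f\,\ud\nu=0$.
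\end{lemma}
\begin{proof}
By a partition of unity, we may assume that $f$ is supported near a point at which $W$ is a root of multiplicity $\mu$. We use induction on $\mu$.

\emph{Case $\mu=0$.} Give charge $\rho=2$ to $W$ and to the $x_j$, and charge $\rho=-4$ to the roots. Then $\Phi=\prod|y-y'|^{\rho_y\rho_{y'}/(2\kappa)}$, and direct differentiation gives
\[
\Big[\frac\kappa2\partial_W^2+\sum_{y\ne W}\Big(\frac2{y-W}\partial_y-\frac{2\Delta(\rho_y)}{(y-W)^2}\Big)\Big]\Phi=0.
\]
Since $\Delta(-4)=1$ and $\Delta(2)=h$, this says that $\LL^*(e^{(h-1)\zeta}\Phi)=0$ on each stratum.

Integration by parts produces no boundary terms. Indeed, the drift moves all points by the same holomorphic vector field, which is real on $\R$. Its flow preserves each stratum and all collisions, and it changes $\Phi$ by a factor with bounded time derivative.

\emph{Case $\mu=1$.} The root $u$ near $W$ is real. Write the density of $\nu$ as $(W-u)^{-a}\Upsilon$, and integrate by parts on $\{W-u>\eps\}$. The singular boundary terms from the drift and from the diffusion cancel, because $\kappa a/2=2$. What remains is
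\begin{equation}\label{eq:bdry}
-\frac\kappa2\,\eps^{-a}\int_{\{u=W-\eps\}}\big(\Upsilon\,\partial_Wf-f\,\partial_W\Upsilon\big).
\end{equation}
On $\{u=W\}$, we have $\partial_uf=0$ by regularity. We also have $\partial_u\Upsilon=-2\partial_W\Upsilon$ there, since the two charges are $-4$ and $2$. So the integrand in~\eqref{eq:bdry} equals $(\partial_W+\partial_u)(f\Upsilon)+O(\eps)$. The first term integrates to zero along $\{u=W-\eps\}$. Hence~\eqref{eq:bdry} is $O(\eps^{1-a})$, which tends to zero.

\emph{Case $\mu\ge2$.} Let $\theta_\eps=\theta(\mathsf r/\eps)$, where $\mathsf r$ is now the gauge of the $\mu$ roots near $W$. Here $\theta$ is smooth, equals $1$ near $0$, and vanishes on $[1,\infty)$. The induction hypothesis applies to $f(1-\theta_\eps)$. By homogeneity, $|\partial_W\theta_\eps|\le C\eps^{-1}$ and $|\LL\theta_\eps|\le C\eps^{-2}$. So~\eqref{eq:small} gives
\[
\int\LL f\,\ud\nu=\lim_{\eps\to0}\int f\,\LL\theta_\eps\,\ud\nu,
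\]
and the limit is zero if $\mu\ge3$.

If $\mu=2$, scaling shows that the limit is a finite multiple of
\[
J=\int\LL\theta_1\;|\omega_1-\omega_2|^{2a}|\omega_1\omega_2|^{-a}\,\lambda(\ud\omega)=c_1^2J_\R+c_2J_\C,
\]
where the two terms come from the real and the non-real stratum. The first two cases apply to each stratum separately. So, in each of $J_\R$ and $J_\C$, we may replace $\theta_1$ by any other smooth cutoff that equals $1$ near the origin. In $J_\R$, its derivative in the right root must vanish when that root is $0$.

For $J_\R$, take $\theta(v)$, where $v$ is the distance from $W$ to the left root. The marginal density of $v$ is $v\,\Gamma(1-a)\Gamma(2a+1)/\Gamma(a+2)$. Hence
\[
J_\R=\frac{\Gamma(1-a)\Gamma(2a+1)}{\Gamma(a+2)}\int_0^\infty\Big(\frac\kappa2\theta''-\frac2v\theta'\Big)v\,\ud v=\frac{2\,\Gamma(1-a)\Gamma(2a+1)}{a\,\Gamma(a+1)}.
\]
For $J_\C$, write $\omega_1=\xi+\mathrm iy$. The density is $(2y/|\omega_1|)^{2a}$. Take the cutoff $\theta(y)\theta(|\xi|/\Lambda)$ and let $\Lambda\to\infty$. The terms with $\xi$-derivatives of the cutoff tend to zero, which leaves
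\[
J_\C=\int_\HH\frac{2y}{|\omega_1|^2}\,\theta'(y)\Big(\frac{2y}{|\omega_1|}\Big)^{2a}\ud\xi\,\ud y=-2\int_0^\pi(2\sin\phi)^{2a}\,\ud\phi=-\frac{2\pi\,\Gamma(2a+1)}{\Gamma(a+1)^2}.
\]
Thus $-J_\R/J_\C=\Gamma(a)\Gamma(1-a)/\pi=1/\sin(\pi a)$, and $J=0$ by~\eqref{eq:lambda}.
\end{proof}

\subsection{Construction of a process}
We use the superposition principle~\cite[Theorem~2.6]{Fig08}. It states that a finite nonnegative solution of a Fokker--Planck equation on Euclidean space, with bounded Borel coefficients, is the family of time marginals of a measure on continuous paths solving the corresponding martingale problem.

\begin{lemma}\label{lem:super}
Let $\mathcal K\subset\Xi$ be compact and let $t>0$. On some finite measure space, there are a Brownian motion $B$, a stopping time $\varrho$ and a continuous adapted $\Xi$-valued process $(\xi_s)_{0\le s\le t}$ with the following properties.
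\begin{itemize}
\item The law of $\xi_0$ is $\nu|_{\mathcal K}$. The law of $\xi_s$ on $\{s<\varrho\}$ is at most $\nu$.
\item Before $\varrho$, the process stays in a fixed compact set. If $\varrho\le t$, then $\xi_\varrho\notin\mathcal K$.
\item Before $\varrho$, each coordinate $F\in\{W,x_j,\zeta,q_i\}$ satisfies $\ud F=\LL F\,\ud s+\sqrt\kappa\,\partial_WF\,\ud B$.
\end{itemize}
\end{lemma}
\begin{proof}
View $\Xi$ inside $\R^d$. Choose $\chi\in C_c^\infty(\R^d)$ with $0\le\chi\le1$, equal to $1$ near $\mathcal K$, and supported in $\{W<x_2<\dots<x_N\}$. For smooth $F$, Lemma~\ref{lem:key} applied to $\chi F$ gives
\[
\int\big(\chi\LL F+\kappa\,\partial_W\chi\,\partial_WF\big)\,\ud\nu=\int F\,\ud\gamma,\qquad\gamma:=-(\LL\chi)\,\nu.
\]
The signed measure $\gamma$ has total mass zero and is supported away from $\mathcal K$.

Now identify $\R^d$ with $\R^d\times\{0\}\subset\R^{d+1}$, and let $y_*=(0,1)$. Write $F(y)-F(y_*)$ as an integral along the segment from $y$ to $y_*$. This gives $\int F\,\ud\gamma=-\int\nabla F\cdot\ud\mathsf m$ for a finite vector measure $\mathsf m$ carried by the open segments. Give $|\mathsf m|$ the drift $\ud\mathsf m/\ud|\mathsf m|$ and no diffusion. Then $\nu|_{\operatorname{supp}\chi}+|\mathsf m|$ is a finite stationary solution of a Fokker--Planck equation with bounded coefficients. In a small neighbourhood of $\mathcal K$, this measure is $\nu$ and the coefficients are those of $\LL$.

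Apply the superposition principle. Keep the paths that start in $\mathcal K$, and stop them at the exit time $\varrho$ from this neighbourhood. They lie in $\Xi$ at rational times, and hence at all times. The diffusion matrix has rank one, so all martingale parts are integrals against $B=(W-W_0)/\sqrt\kappa$. We continue $B$ after $\varrho$ with independent increments. The equation extends from $q_2,\dots,q_K$ to every $q_i$ by It\^o's formula.
\end{proof}

\subsection{Identification of the process}
Set $W_s=W_0+\sqrt\kappa B_s$ for all $s\le t$. We put a hat on objects associated with the forward chain driven by $s\mapsto W_{t-s}$. The reverse flow
\begin{equation}\label{eq:reverse}
\dot y_s=-2/(y_s-W_s)
\end{equation}
has time-$t$ map $\hat f_t$.

\begin{lemma}\label{lem:identify}
Before $\varrho$, every root different from $W$ follows~\eqref{eq:reverse}. On $\{t<\varrho\}$, we have $w_t=\hat R_t(w_0)$ almost everywhere.
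\end{lemma}
\begin{proof}
All statements in this proof concern times before $\varrho$.

\emph{Step 1: isolated clusters of roots.} Suppose that the $\omega_r$ stay in a fixed finite union of disjoint closed discs, one of which is centred at $0$. Let $\vartheta$ be holomorphic near this union, with $\vartheta'(0)=0$. By Runge's theorem, $\vartheta$ is a limit of polynomials without linear term. So the equation of Lemma~\ref{lem:super} holds for $\sum_r\vartheta(\omega_r)$.

Consider a cluster of roots away from $W$. By It\^o's formula, its uncentred power sums solve the ordinary differential equation induced by~\eqref{eq:reverse}. That equation is locally Lipschitz in these power sums. So the roots of the cluster follow~\eqref{eq:reverse}.

Consequently, a non-real root stays non-real, and its distance to $\R$ increases. No real root is ever larger than $W$, since it would remain so at a rational time, and such states are $\nu$-null.

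Finally, take $\vartheta(\omega)=\omega^2$ near an isolated simple real root, and $\vartheta=0$ near the other roots. The distance $Y\ge0$ from this root to $W$ satisfies
\begin{equation}\label{eq:besq}
\ud(Y^2)=(\kappa-4)\,\ud s+2\sqrt\kappa\,Y\,\ud B,
\end{equation}
also at times when $Y=0$. Thus $Y^2/\kappa$ is a squared Bessel process of dimension $1-a$.

\emph{Step 2: excluded behaviour.} Take a time grid of mesh $\delta=2^{-i}$ and set $\eps=\delta^{2/5}$. By Step~1 and the H\"older continuity of $W$, the following holds for all large $i$: roots located at $W$ at some time are still within $\eps$ of $W$ at the next grid time. By~\eqref{eq:small}, the set of paths with three roots within $\eps$ of $W$ at some grid time has measure $O(\delta^{-1}\eps^{3+3a})$. This tends to zero. So three roots never meet at $W$.

We claim also that two roots at $W$ never leave it as two real roots. Otherwise the left one would reach some distance $b>0$, which we may take rational, before returning to $W$. While a real root follows~\eqref{eq:reverse}, its distance to $W$ is a Bessel process of dimension $1-a$, up to the factor $\sqrt\kappa$. Started from distance at most $\eps$, it reaches $b$ before $0$ with probability at most $(\eps/b)^{1+a}$. By~\eqref{eq:small} and the Markov property of $B$ at the grid times, the event in question has measure $O(\delta^{-1}\eps^2\eps^{1+a})$. This also tends to zero.

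\emph{Step 3: pairs leave the axis.} Let $v_1>v_2>\dots$ be the real roots at time $0$. Let $s_1<s_2<\dots$ be the stopping times at which their trajectories under~\eqref{eq:reverse} hit $W$. Up to time $s_2$, the first root stays between the second root and $W$, and obeys~\eqref{eq:besq}. At time $s_2$, both are at $W$.

At Lebesgue-almost every later time, no root is at $W$. By Step~2, the two roots are therefore non-real at times arbitrarily close to $s_2$. Hence they are non-real on all of $(s_2,t]$. Let $z$ be the upper one at time $t$. The forward chain swallows $z$ exactly at time $t-s_2$.

Given the past of $B$ at $s_2$, the forward chain on $[0,t-s_2]$ is an $\SLE_\kappa$ run for a deterministic time. At a deterministic time, almost surely no point of $\HH$ other than the tip is swallowed. Indeed, any other swallowed point lies in an open set that is swallowed at once. This happens at only countably many times, and so by scaling it almost surely does not happen at a given time. Therefore $z=\hat\eta(t-s_2)=\hat f_t(v_2)$.

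The argument now repeats with $(v_3,v_4)$, and so on. Let $j$ be the number of indices with $s_i\le t$. These are exactly the indices with $v_i\ge\hat O_t$. We have identified all roots at time $t$, except for one real root when $j$ is odd.

\emph{Step 4: the reflected root.} Suppose that $j$ is odd, and condition on the past of $B$ at $s_j$. The remaining root is $W_t-Y_t$, where $Y$ is the pathwise unique solution of~\eqref{eq:besq} with $Y_{s_j}=0$.

During the last excursion of $Y$, the point $W-Y$ follows~\eqref{eq:reverse} starting from $W$. So the forward chain swallows $W_t-Y_t$ by time $t-s_j$, that is,
\[
Y_t\le W_t-\hat\ell_{t-s_j}.
\]
The squares of both sides have the law of $2\kappa(t-s_j)\mathsf G$, where $\mathsf G$ is a Gamma variable of parameter $(1-a)/2$. For the left side, this is the law of a squared Bessel process of dimension $1-a$. For the right side, it holds because a real point at distance $y$ from the starting point is swallowed at the hitting time of $0$ by a Bessel process of dimension $1+a$, which has the law of $y^2/(2\kappa\mathsf G)$. So the two sides are equal almost surely.

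Finally, after forward time $t-s_j$, the trajectory of $v_j$ separates the tip from all unswallowed real points on its left. Hence $\hat\ell_{t-s_j}=\hat\ell_t$, as required.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sub}]
Given $\xi_0$ and $B$, define $\tilde\xi_t$ by moving $(W,x,\zeta)$ with the reverse flow and applying $\hat R_t$ to the roots. This makes sense on the event $A$ that the trajectory of $x_2$ does not hit $W$ by time $t$.

Let $A_\Lambda\subset A$ be the event that all initial coordinates and $\sup_{s\le t}|W_s|$ are bounded by $\Lambda$, and that the gaps of $(W,x)$ stay above $1/\Lambda$. On $A_\Lambda$, the first statement of Lemma~\ref{lem:identify} confines $\xi$ to a compact set that depends only on $\Lambda$ and $t$. Taking this set as $\mathcal K$, we get $t<\varrho$ and $\xi_t=\tilde\xi_t$ on $A_\Lambda$. Letting $\Lambda\to\infty$, we obtain for all $F\ge0$
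\[
\int\nu(\ud\xi_0)\,\E\big[\one_A\,F(\tilde\xi_t)\big]\le\int F\,\ud\nu.
\]

For fixed Brownian increments, change variables from the initial to the final values of $(W,x,\zeta)$. The inverse change is the forward flow. It has Jacobian $\prod_jg_t'(x_j)$, and it adds $\sum_j\log g_t'(x_j)$ to $\zeta$. Together with $e^{(h-1)\zeta}$, these produce the factor $G_t$. The event $A$ becomes $\{t<\tau\}$. Taking $F=F_0(W,x,\zeta)\varphi(w)$ with arbitrary $F_0\ge0$ proves the proposition for almost every $x$.

Now let $\varphi\ge0$ be bounded and continuous. By Fatou's lemma, the left side of the proposition is lower semicontinuous in $x$. The right side is continuous, by Lemma~\ref{lem:smooth} below. So the inequality holds for every $x$. Being an inequality between finite measures, it extends to Borel $\varphi$.
\end{proof}

\begin{lemma}\label{lem:smooth}
For bounded continuous $\varphi$, the function $I(\cdot\,;\varphi)$ is continuous. The function $I=I(\cdot\,;1)$ is smooth, and $G_tI(X_t)$ is a local martingale under $\PP_0$ on $[0,\tau)$.
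\end{lemma}
\begin{proof}
The integrals are finite by Lemma~\ref{lem:count}. For $x$ near $x^0$, change variables by
\[
w\mapsto w+\sum_j(x_j-x_j^0)\,\theta_j(w),
\]
where $\theta_j$ is a real, conjugation-invariant bump function equal to $1$ near $x_j^0$. This map sends $x_j^0$ to $x_j$. It multiplies every distance, and the volume element, by a factor that is smooth in $x$ with derivatives bounded uniformly in $w$. This proves the continuity and the smoothness.

Apply Lemma~\ref{lem:key} to $F(W,x,\zeta)\,\theta(\mathsf r/\Lambda)$, with $F$ smooth and compactly supported, and let $\Lambda\to\infty$. The error is $O(1/\Lambda)$, so $\int\LL F\,\ud\nu=0$. Equivalently,
\[
\Big[\frac\kappa2\partial_1^2+\sum_{j\ge2}\Big(\frac2{x_j-x_1}\partial_j-\frac{2h}{(x_j-x_1)^2}\Big)\Big]I=0.
\]
The last claim follows from It\^o's formula.
\end{proof}

\section{Law of the branch points}
For $t<\tau$, set $M_t(\varphi)=I(X_t;\varphi\circ R_t)/\LZ_N(X_t)$. We first compute the limit of $M_t(\varphi)$ as $t\uparrow\tau$, and then prove the three theorems.

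\subsection{Terminal value}
Let $\pi^\inn$ be the measure $\Phi\lambda/\LZ_k$ for the marked points $\psi(x^\inn)$, restricted to configurations without real points. Let $\pi^\out$ be the measure $\Phi\lambda/\LZ_{N'}$ for the marked points $X_\tau^\out$, restricted to configurations whose real points are smaller than $W_\tau$.

\begin{lemma}\label{lem:terminal}
For bounded continuous $\varphi$, almost surely under $\PP$,
\[
\lim_{t\uparrow\tau}M_t(\varphi)=\iint\varphi(\Theta(w',w''))\,\pi^\inn(\ud w')\,\pi^\out(\ud w'').
\]
\end{lemma}
\begin{proof}
By~\eqref{eq:pocket}, each distance between points of $X_t$ is comparable to $\eps_t$, $d_t$ or $1$, and $\eps_t\ll d_t\ll1$. By Lemma~\ref{lem:count}, the region $\{L\ge L_0\}$ contributes $O(2^{-cL_0})$ to $M_t(\varphi)$, uniformly in $t$.

On $\{L<L_0\}$, all mergers occur within a bounded number of scales of these three lengths. For $t$ near $\tau$, all clusters are balanced in the gaps between them. Hence there is $\Lambda$, independent of $t$, such that the roots fall into three groups:
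\begin{itemize}
\item $\lfloor k/2\rfloor$ inner roots within distance $\Lambda\eps_t$ of $g_t(x_2)$. They are non-real, because real roots lie to the left of $W_t$.
\item If $k$ is odd, one middle root $u$, whose distance to $W_t$ lies in $[d_t/\Lambda,\Lambda d_t]$. It is real by conjugation symmetry. If $k$ is even, there is no middle root.
\item $\lfloor N'/2\rfloor$ outer roots, whose distances to $W_t$ lie in $[1/\Lambda,\Lambda]$.
\end{itemize}
We integrate over the region described by these three conditions, let $t\uparrow\tau$, and then let $\Lambda\to\infty$.

Recall the charges $2$ and $-4$. If $k$ is even, the inner roots and $X_t^\inn$ have total charge $0$. Their interaction with all other points therefore tends to $1$. If $k$ is odd, they have total charge $2$, and adding $W_t$ and $u$ makes the total $0$. So, uniformly on the region,
\[
\Phi(X_t;w)\sim\Phi(X_t^\inn;w^\inn)\,\Phi(X_t^\out;w^\out)\times
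\begin{cases}
1,&k\text{ even},\\
d_t^{2/\kappa}(W_t-u)^{-a}(W_t+d_t-u)^{-a},&k\text{ odd}.
\end{cases}
\]
The measure $\lambda$ factorizes in the same way. The choice of $c_1$ gives
\[
c_1\int_0^\infty d^{2/\kappa}v^{-a}(v+d)^{-a}\,\ud v=d^{-2h},
\]
which matches the extra factor in Lemma~\ref{lem:split}(c). The measure $\Phi\lambda/\LZ_k$ is invariant under real affine maps, so we may write the inner factor in the coordinates given by $\psi_t$.

It remains to take the limit of $R_t(w)$. An inner root with coordinate $w'$ is sent to $\psi_t^{-1}(w')$, which tends to $\psi^{-1}(w')$. For the other roots, use~\eqref{eq:cocycle} with a fixed $s$ close to $\tau$. The outer roots are moved by the Loewner flow between times $t$ and $s$. For $t$ near $\tau$, the middle root lies on the left boundary of the hull grown after time $s$. So $R_{s,t}$ sends it to the leftmost point of that hull. This point is constant for $t$ near $\tau$, and it equals the image of $W_\tau$ under $R_{s,\tau}$. Hence $R_t(w)\to\Theta(w',w'')$ for almost every $(w',w'')$.

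In the rescaled coordinates, the region and the normalized integrand are bounded, as noted after~\eqref{eq:small}. Bounded convergence completes the proof.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:main} and~\ref{thm:conditional}}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use induction on $N$. The cases $N\le1$ are trivial. Let $N\ge2$, and let $\varphi$ be continuous with $0\le\varphi\le1$. Since $k,N'<N$, the induction hypothesis, Lemma~\ref{lem:split}(b), the recursion~\eqref{eq:recursion} and Lemma~\ref{lem:terminal} give
\begin{equation}\label{eq:terminal}
\lim_{t\uparrow\tau}M_t(\varphi)=\E\big[\varphi(\mathbf w)\one_\LE\mid\LF_\tau\big].
\end{equation}

By Proposition~\ref{prop:sub}, the identity~\eqref{eq:cocycle} and the Markov property, the process $\one\{t<\tau\}\,G_t\,I(X_t;\varphi\circ R_t)$ is a nonnegative supermartingale under $\PP_0$. It is lower semicontinuous in $t<\tau$, by Fatou's lemma and the continuity of the sliding map.

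Let $\sigma$ be a stopping time as in Lemma~\ref{lem:split}(a). Approximate it from above by dyadic stopping times, and then change measure from $\PP_0$ to $\PP$. This gives $\E[M_\sigma(\varphi)]\le M_0(\varphi)$. For $\varphi=1$, equality holds by Lemma~\ref{lem:smooth}.

By Lemma~\ref{lem:count}, $M_t(\varphi)$ is bounded by a constant. Letting $\sigma\uparrow\tau$ and using~\eqref{eq:terminal}, we obtain
\[
\E[\varphi(\mathbf w)\one_\LE]\le M_0(\varphi),\qquad\PP[\LE]=M_0(1).
\]
The same inequality holds for $1-\varphi$, so it is an equality. Since $M_0(\varphi)=I(x;\varphi)/\LZ_N(x)$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conditional}]
By~\eqref{eq:cocycle} and~\eqref{eq:recursion}, we have $\mathbf w=R_\sigma(\mathbf w')$, where $\mathbf w'$ is the configuration produced by the curves that remain after time $\sigma$. The points of $\mathbf w$ all lie in $\HH\setminus\overline V$ or its reflection exactly when $\mathbf w'=g_\sigma(\mathbf w)$ for such a configuration.

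Apply Theorem~\ref{thm:main} to $\mathbf w'$ and use Lemma~\ref{lem:split}(a), localizing if necessary. On the event considered, the joint law of $\eta[0,\sigma]$ and $w=\{z_r,\bar z_r\}_r$ is
\[
\frac1{\LZ_N(x)}\,G_\sigma\prod_r|g_\sigma'(z_r)|^2\,\Phi(X_\sigma;g_\sigma(w))\,\PP_0(\ud\eta)\,\lambda(\ud w).
\]
Divide by the marginal density $\Phi(x;w)/\LZ_N(x)$. The resulting weight is the martingale that turns $\PP_0$ into $\SLE_\kappa(\underline\rho)$ with the stated weights~\cite{SW05}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:perco}}
We use the following results of Smirnov and of Camia and Newman~\cite{Smi01}, \cite[Sections~5 and~6]{CN06}, \cite[Section~7]{CN07}. Suppose that lattice Jordan domains converge to a Jordan domain, uniformly as curves and together with two marked points. Then:
\begin{itemize}
\item the exploration path converges to chordal $\SLE_6$, and it touches the boundary wherever the limit does;
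\item jointly with the path, the boundary of the unexplored component containing a given interior point converges uniformly to that of the corresponding $\SLE_6$ component, which is a Jordan domain.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:perco}]
Consider one step of the construction. Up to the stopping time, the interface agrees with the exploration aimed at the root. It also agrees with the exploration aimed at $x_2^\delta$. The pocket is a complementary component of the first exploration, and the outer domain is a complementary component of the second. Hence the stopped path, both endpoints of its arc, and the two new polygons converge jointly.

In the limit, the path is $\SLE_6$ stopped at $\tau$. This is its law under $\PP$, by Lemma~\ref{lem:split}(a) with $h=0$ and $\LZ_N\equiv1$. Given the explored hexagons, the two new polygons carry independent percolations with alternating boundary colours. They again satisfy the hypotheses above. By induction and Lemma~\ref{lem:split}(b), all steps converge jointly.

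In the limit, the endpoints of each new arc almost surely differ from the finitely many boundary points produced earlier, since SLE misses given boundary points. The boundaries converge uniformly to Jordan curves, so the cyclic order of all these points stabilizes. Therefore the combinatorial type of the forest and the positions of its branch points converge.

Corollary~\ref{cor:gas} with $\kappa=6$ now gives the limit in $\HH$, with $c_2=2\Gamma(2/3)^2/(\sqrt3\,\Gamma(1/3)^4)$. To pass to the disc, use $|\Psi(y)-\Psi(y')|^2=|\Psi'(y)\Psi'(y')|\,|y-y'|^2$ for M\"obius maps $\Psi$. The displayed density then has weight $0$ at each of $x_0,\dots,x_{4m}$, and it transforms as an area density in each $z_r$. Sending $x_0$ to $\infty$ turns it into the density of Corollary~\ref{cor:gas}.
\end{proof}

{\small
\begin{thebibliography}{FLPW24}
\bibitem[AHSY23]{AHSY23} M.~Ang, N.~Holden, X.~Sun, and P.~Yu. Conformal welding of quantum disks and multiple SLE: the non-simple case. arXiv:2310.20583.
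\bibitem[Arr81]{Arr81} R.~Arratia. Limiting point processes for rescalings of coalescing and annihilating random walks on $\mathbb Z^d$. \emph{Ann. Probab.}, 9, 1981.
\bibitem[BBK05]{BBK05} M.~Bauer, D.~Bernard, and K.~Kyt\"ol\"a. Multiple Schramm--Loewner evolutions and statistical mechanics martingales. \emph{J. Stat. Phys.}, 120, 2005.
\bibitem[BMY21]{BMY21} O.~Butkovsky, V.~Margarint, and Y.~Yuan. Law of the SLE tip. arXiv:2110.11247.
\bibitem[CF24]{CF24} F.~Camia and Y.~Feng. Conformally covariant probabilities, operator product expansions, and logarithmic correlations in two-dimensional critical percolation. arXiv:2407.04246.
\bibitem[CN06]{CN06} F.~Camia and C.~M.~Newman. Two-dimensional critical percolation: the full scaling limit. \emph{Comm. Math. Phys.}, 268, 2006.
\bibitem[CN07]{CN07} F.~Camia and C.~M.~Newman. Critical percolation exploration path and $\SLE_6$: a proof of convergence. \emph{Probab. Theory Related Fields}, 139, 2007.
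\bibitem[DF84]{DF84} V.~S.~Dotsenko and V.~A.~Fateev. Conformal algebra and multipoint correlation functions in 2D statistical models. \emph{Nuclear Phys. B}, 240, 1984.
\bibitem[DLW25]{DLW25} J.~Ding, M.~Liu, and H.~Wu. Tripod in uniform spanning tree and three-sided radial $\SLE_2$. arXiv:2511.11151.
\bibitem[Dub06]{Dub06} J.~Dub\'edat. Euler integrals for commuting SLEs. \emph{J. Stat. Phys.}, 123, 2006.
\bibitem[Ede97]{Ede97} A.~Edelman. The probability that a random real Gaussian matrix has $k$ real eigenvalues, related distributions, and the circular law. \emph{J. Multivariate Anal.}, 60, 1997.
\bibitem[Fig08]{Fig08} A.~Figalli. Existence and uniqueness of martingale solutions for SDEs with rough or degenerate coefficients. \emph{J. Funct. Anal.}, 254, 2008.
\bibitem[FKZ12]{FKZ12} S.~M.~Flores, P.~Kleban, and R.~M.~Ziff. Cluster pinch-point densities in polygons. arXiv:1201.6405.
\bibitem[FLPW24]{FLPW24} Y.~Feng, M.~Liu, E.~Peltola, and H.~Wu. Multiple SLEs for $\kappa\in(0,8)$: Coulomb gas integrals and pure partition functions. arXiv:2406.06522.
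\bibitem[HL21]{HL21} V.~O.~Healey and G.~F.~Lawler. $N$-sided radial Schramm--Loewner evolution. \emph{Probab. Theory Related Fields}, 181, 2021.
\bibitem[HPW25]{HPW25} C.~Huang, E.~Peltola, and H.~Wu. Multiradial SLE with spiral: resampling property and boundary perturbation. arXiv:2509.22045.
\bibitem[Ken00]{Ken00} R.~Kenyon. Long-range properties of spanning trees. \emph{J. Math. Phys.}, 41, 2000.
\bibitem[KSZ98]{KSZ98} H.~Kesten, V.~Sidoravicius, and Y.~Zhang. Almost all words are seen in critical site percolation on the triangular lattice. \emph{Electron. J. Probab.}, 3, 1998.
\bibitem[Liu25]{Liu25} M.~Liu. Critical Ising model, multiple $\SLE_\kappa(\frac{\kappa-6}2,\frac{\kappa-6}2)$ and $\beta$-Jacobi ensemble. arXiv:2504.14595.
\bibitem[LMN19]{LMN19} T.~J.~Lyons, V.~Margarint, and S.~Nejad. Convergence to closed-form distribution for the backward $\SLE_\kappa$ at some random times and the phase transition at $\kappa=8$. arXiv:1910.05519.
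\bibitem[PW19]{PW19} E.~Peltola and H.~Wu. Global and local multiple SLEs for $\kappa\le4$ and connection probabilities for level lines of GFF. \emph{Comm. Math. Phys.}, 366, 2019.
\bibitem[RS05]{RS05} S.~Rohde and O.~Schramm. Basic properties of SLE. \emph{Ann. of Math.}, 161, 2005.
\bibitem[Sch00]{Sch00} O.~Schramm. Scaling limits of loop-erased random walks and uniform spanning trees. \emph{Israel J. Math.}, 118, 2000.
\bibitem[Smi01]{Smi01} S.~Smirnov. Critical percolation in the plane: conformal invariance, Cardy's formula, scaling limits. \emph{C. R. Acad. Sci. Paris S\'er. I Math.}, 333, 2001.
\bibitem[SW05]{SW05} O.~Schramm and D.~B.~Wilson. SLE coordinate changes. \emph{New York J. Math.}, 11, 2005.
\bibitem[Wu20]{Wu20} H.~Wu. Hypergeometric SLE: conformal Markov characterization and applications. \emph{Comm. Math. Phys.}, 374, 2020.
\bibitem[Zha24]{Zha24} D.~Zhan. Existence and uniqueness of nonsimple multiple SLE. \emph{J. Stat. Phys.}, 191, 2024.
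\end{thebibliography}
}
\end{document}
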